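# The sharp hitting time exponent in every stratum of translation surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Marchese and Marmi proved that in the stratum $\mathcal H(2)$ the hitting time exponent of a translation flow is at most the square of the Diophantine type $w$. We find the optimal bound in every stratum of genus $g\ge2$. It is $w^{2g-1}$ if the orders of some subset of the zeros add up to $g-1$, and $w^{2g-2}$ otherwise. Every stratum contains an origami on which all values between $w$ and this bound occur. For these origamis, and for all origamis in $\mathcal H(2)$, we compute the exact Hausdorff dimension of the corresponding sets of directions.

## 1. Introduction

Let $X$ be a translation surface of genus $g\ge 2$ in the stratum $\mathcal H(k_1,\dots,k_z)$, where $k_i\ge1$ and $\sum k_i=2g-2$. Let $\Sigma$ be its set of zeros. Fix a direction $\theta$ with no saddle connection, and let $\phi^t$ be the flow in that direction.

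For a saddle connection $\gamma$, let $x_\gamma$ and $y_\gamma$ be its components orthogonal and parallel to $\theta$. The *Diophantine type* $w(X,\theta)$ is the infimum of the $u\geq 1$ such that $|x_\gamma|\ge |y_\gamma|^{-u}$ for all but finitely many $\gamma$ with $|y_\gamma|\ge1$. For $p$ on a nonsingular leaf and $p'\in X$, put
$$R(p,p',r)=\inf\{t>r:\operatorname{dist}(\phi^tp,p')<r\},\qquad \overline w_{\rm hit}(p,p')=\limsup_{r\to0}\frac{\log R(p,p',r)}{-\log r}.$$

On an origami (square-tiled surface) we write the direction as $(\alpha,1)$ with $\alpha$ irrational. Then $w(X,\theta)$ is the classical type $w(\alpha)$. Moreover $\overline w_{\rm hit}$ equals a constant $\operatorname{hit}(\alpha)$ for almost every pair $(p,p')$, and $\operatorname{hit}(\alpha)\ge w(\alpha)$ [KMM, §2.2, Lemma 4.3, Proposition 4.7].

### Previous results

On tori, $\operatorname{hit}(\alpha)=w(\alpha)$ by Kim and Seo [KS]. Kim, Marchese and Marmi [KMM, Theorems 2.1 and 2.2] proved the following.

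* For every $X\in\mathcal H(2)$, one has $\overline w_{\rm hit}\le w(X,\theta)^2$.
* For every origami in $\mathcal H(2)$, every $\eta>1$ and every $\xi\in[\eta,\eta^2]$, the set
$$E(\eta,\xi)=\{\alpha: w(\alpha)=\eta,\ \operatorname{hit}(\alpha)=\xi\}$$
has positive Hausdorff dimension. Their lower bound for the dimension is at most $1/(1+\eta)$.

They suggested that some polynomial in $w$ should bound $\overline w_{\rm hit}$ in each stratum. The equality $\operatorname{hit}=w$ holds on a special origami of genus 3 [KMM]. Marchese [M] extended it to origamis with an intersection property, including one of genus 4. The exponent is $1$ for generic interval exchanges [KM]. In directions of bounded type, orbits become $r$-dense in time $O(1/r)$, by Beck and Chen [BC] for origamis and Southerland [S] in general. To my knowledge, $\mathcal H(2)$ was the only stratum of genus at least 2 with a known bound in terms of $w$ for all surfaces and directions.

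### New results

Call the stratum *balanced* if some subfamily of $k_1,\dots,k_z$ has sum $g-1$. Define
$$\kappa=\begin{cases}2g-1&\text{if the stratum is balanced},\\ 2g-2&\text{otherwise.}\end{cases}$$
Let $T(r)$ be the supremum of the lengths of orbit segments that miss some ball of radius $r$. Thus $R(p,p',r)\le T(r)+r$. Put
$$\Psi(L)=\max\Big(L,\ \sup\{1/|x_\gamma| : |y_\gamma|\le L\}\Big).$$
This function is nondecreasing. It is finite because there are finitely many saddle connections of bounded length.

**Theorem A.** *There is a constant $C=C(g)$ with the following property. Let $X$ have area one and let $\Phi(L)=C\Psi(CL)$. Then for all small $r$,*
$$T(r)\le \Phi^{\circ\kappa}(1/r),$$
*where $\Phi^{\circ\kappa}$ is the $\kappa$-th iterate. Consequently, for every $p$ on a nonsingular leaf and every $p'$,*
$$\overline w_{\rm hit}(p,p')\le w(X,\theta)^{\kappa}.$$

Let $\eta>1$ and $\xi\in[\eta,\eta^\kappa]$. Call $\mathbf x=(x_0,\dots,x_\kappa)$ *admissible* if $x_0=1$, $x_\kappa=\xi$ and $x_j\le x_{j+1}\le\eta x_j$ for all $j<\kappa$. Put
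$$\Delta=\max_{\mathbf x\text{ admissible}}\ \min_{0\le j<\kappa}\frac{1+x_j}{x_j+x_{j+1}}.$$

**Theorem B.** *Every stratum contains an origami such that, for all $\eta>1$ and $\xi\in[\eta,\eta^\kappa]$,*
$$\dim_H E(\eta,\xi)=\min\Big\{\frac2{1+\eta},\ \Delta\Big\}>0. \tag{1}$$
*In particular, the bound $w^\kappa$ is attained in every stratum, for every finite value $w>1$.*

For example, the optimal bound is $w^3$ in $\mathcal H(1,1)$. In genus 3 it is $w^4$ in $\mathcal H(4)$ and $\mathcal H(3,1)$, and $w^5$ in the other three strata. Optimality is asserted for strata, not for each of their connected components.

**Theorem C.** *For every origami in $\mathcal H(2)$, every $\eta>1$ and every $\xi\in[\eta,\eta^2]$,*
$$\dim_H E(\eta,\xi)=\min\Big\{\frac2{1+\eta},\ \frac{1+\eta}{\eta+\xi}\Big\}\ \ge\ \frac1\eta .$$

By unfolding [KMM, §2.4], Theorem C applies to L-shaped billiards with commensurable sides.

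The proof of Theorem A sorts the return times to a transversal by order of magnitude. Homology allows at most $2g$ orders of magnitude, and passing from one to the next costs one application of $\Psi$ (§2). If all $2g-1$ applications are needed, the stratum must be balanced (§3). The examples in §5 iterate the trapping mechanism of the "splitting pairs" of [KMM].

## 2. Rectangles and levels

In §§2–4 the area is one and the flow is vertical. A *transversal* $J$ is one of the following:

* **(a)** an embedded horizontal segment disjoint from $\Sigma$, with endpoints on two different nonsingular vertical leaves;
* **(b)** a saddle connection.

Let $\rho$ be the horizontal width of $J$, and let $\Sigma'$ consist of $\Sigma$ and the endpoints of $J$. No vertical segment joins two points of $\Sigma'$, and the flow is minimal.

We recall Veech's zippered rectangles [V, Y]. Draw every vertical ray from $\Sigma'$ until it first meets the interior of $J$. These segments are the *zippers*. Together with $J$, they cut $X$ into $d=2g+|\Sigma'|-1$ flow boxes with base and top on $J$. We call them *rectangles*, although in case (b) they are parallelograms, and we label them by the *letters* of an alphabet $\mathcal A$.

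The letters are listed from left to right in two *rows*. The upper row records the order of the bases, and the lower row the order of the tops. Each vertical side of a rectangle contains exactly one point of $\Sigma'$, to which the side is said to *belong*. The side is the union of two zippers issuing from that point. At an end of a row, one of the two is reduced to a point.

Let $\lambda_a$ be the width of rectangle $a$ and $h_a$ the length of its vertical sides. Then $\sum\lambda_a=\rho$ and $\sum\lambda_ah_a=1$. An orbit segment missing $J$ has length at most $\max h_a$.

The rectangles define a ribbon graph $\Gamma\subset X$ with one vertex, on $J$, and one upward loop for each letter. Its faces are discs, one around each $P\in\Sigma'$. Hence $H_1(X;\mathbb R)$ is the quotient of $\mathbb R^{\mathcal A}$ by the vectors
$$\partial P=\sum_{\text{left side of }a\text{ belongs to }P}a\ \ -\sum_{\text{right side of }a\text{ belongs to }P}a .$$
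We use three facts about this presentation.

* Every proper subfamily of the vectors $\partial P$ is linearly independent, because $X$ is connected.
* The linear form $h:a\mapsto h_a$ vanishes on each $\partial P$. Indeed, both sums give the total length of the zippers at $P$.
* The loops $a,b$ have intersection number $\pm1$ if they occur in opposite orders in the two rows, and $0$ otherwise.

Put $K=4g>d$ and $D=K^K$. List the heights in increasing order, and begin a new *level* whenever a height exceeds $K$ times the preceding one. Number the levels $1,\dots,N$, and let $H_i$ be the largest height of level $i$. A height of level $i$ is at least $H_i/D$, and it exceeds the sum of all heights of lower levels. Since the area is one,
$$H_1\le D/\rho,\qquad \sum_{\operatorname{level}(a)\ge i}\lambda_a\le D/H_i. \tag{2}$$
Let $\Gamma_i$ be the ribbon subgraph formed by the letters of level $\le i$, and let $V_i\subset H_1(X;\mathbb R)$ be the span of their classes.

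**Lemma 1.** *The class of a letter of level $i$ is not in $V_{i-1}$. Hence $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_N$ and $N\le 2g$.*

*Proof.* Suppose that $a$ has level $i$ and that $\sum_P u(P)\,\partial P$ equals $a$ plus a combination of letters of lower level. The coefficient of any letter is the difference of the values of $u$ at its two sides.

Replace $u$ by the indicator function of $\{u>t\}$, where $t$ lies strictly between the two values at the sides of $a$. Zero coefficients remain zero, all coefficients now lie in $\{0,\pm1\}$, and the coefficient of $a$ is nonzero. Applying $h$ shows that $h_a$ is at most the sum of the heights of lower levels, a contradiction. ∎

Put $F(L)=4D\,\Psi(4KL)$. This function is nondecreasing and satisfies $F(L)\ge L$.

**Lemma 2.** *In case (a), $H_{i+1}\le F(H_i)$ for $1\le i<N$.*

*Proof.* Suppose that every boundary curve of a regular neighbourhood of $\Gamma_i$ bounds a disc in $X$. Either one of these discs contains $\Gamma_i$, and then $V_i=0$, or the complement of the neighbourhood consists of discs, and then $V_i=H_1(X;\mathbb R)$. Lemma 1 excludes both cases. So some boundary curve is not null-homotopic.

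This curve is homotopic to one that follows vertical sides of rectangles of level $\le i$ and horizontal sides of rectangles of level $>i$, each at most once. By (2), its horizontal length is at most $A=2D/H_{i+1}$. Its vertical length is at most $B=2KH_i$.

On the surface $\operatorname{diag}(A^{-1},B^{-1})X$ the curve has length at most 2. Its free homotopy class contains a shortest curve made of saddle connections. So $X$ has a saddle connection with $|x|\le2A$ and $|y|\le 2B$. Thus $1/(2A)\le\Psi(2B)$, which is the assertion. ∎

An *$i$-run* is a maximal block of consecutive letters of level $>i$ in one row. In particular, the $0$-runs are the two rows.

**Lemma 3.** *In case (b), let $1\le i<j\le N$. If all letters of some $i$-run have level at least $j$, then $H_j\le D\,\Psi(H_i+|y_J|)$.*

*Proof.* Each of the two zippers at the ends of the run either is trivial or borders a rectangle of level $\le i$. So both have length at most $H_i$.

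Among the zippers of length $\le H_i$ in the run, including those at its ends, choose two consecutive ones. All zippers and rectangles between them are taller than $H_i$. The straight segment joining their singular endpoints is therefore a saddle connection. It has $|y|\le H_i+|y_J|$, and $|x|\le D/H_j$ by (2). ∎

## 3. The extremal case forces a balanced stratum

**Proposition 4.** *Suppose that $J$ is a saddle connection, that $N=2g$, and that*

> **(R)** *for $0\le i<N$, every $i$-run contains a letter of level $i+1$.*

*Then the stratum of $X$ is balanced.*

*Proof.* Here $\Sigma'=\Sigma$ and $d=2g+z-1$. "Side" will mean vertical side, and a side has the level of its letter.

Add two auxiliary sides of level $0$: a right side $r_0$ before the first letter of both rows, and a left side $l_0$ after the last letter of both rows. They belong to the left and right endpoints of $J$ respectively. Two sides are *neighbours* in a row if one is a right side and the other is the left side immediately after it. Every side has exactly one neighbour in each row.

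The sides belonging to a zero $P$ form one *cycle* of neighbours, in which adjacencies in the two rows alternate. Let $k_P$ be the order of $P$ and $\epsilon_P$ the number of ends of $J$ at $P$. The cycle has length
$$2k_P+2+2\epsilon_P. \tag{3}$$
Indeed, the vertical rays divide a neighbourhood of $P$ into $2k_P+2$ half-discs. Each gives one side, except that a half-disc containing an end of $J$ gives two sides and an auxiliary one.

Every side has a neighbour of the same or higher level. This is clear for $l_0,r_0$. A side of $a$ contains a zipper of length at least $h_a/2$. The neighbour across this zipper has height at least $h_a/2$, so its level is not lower.

Let $\tau(P)$ be the highest level of a side at $P$. By the last paragraph we can choose two neighbouring sides of level $\tau(P)$ at $P$. Call this pair the *cap* of $P$. It consists of a left side and a right side. Sides that are not in a cap are *free*.

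**Step 1. Each level $0\le i<N$ has exactly one free left side $l_i$ and one free right side $r_i$. Level $N$ has no free side.**

This is clear for $i=0$. Let $1\le i<N$. An $i$-run lies in an $(i-1)$-run, which contains a letter of level $i$ by (R). Therefore
$$\text{at least one end of each $i$-run is adjacent to a side of level } i. \tag{4}$$
That side has a higher neighbour, so it is free.

Each level has equally many free left and free right sides. Thus each of the levels $1,\dots,N-1$ has a free left side. The total number of free left sides of positive level is $d-z=N-1$, which proves Step 1.

**Step 2. Every free side has a neighbour of strictly higher level.**

Again this is clear at level $0$. Let $1\le i<N$. By (4), in each row one of $l_i,r_i$ has a higher neighbour. In particular, $l_i$ and $r_i$ are not neighbours.

Suppose that $l_i$ has no higher neighbour; the case of $r_i$ is symmetric. Then $r_i$ has one, so it belongs to a zero with $\tau>i$. The side $l_i$ has a neighbour of level $i$, which must lie in a cap. So $l_i$ belongs to a zero with $\tau=i$.

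The zeros with $\tau=i$ therefore carry all sides of level $i$ except $r_i$. Hence $\sum_{\tau(P)=i}\partial P$ is one letter of level $i$ plus a combination of lower letters. This contradicts Lemma 1.

**Step 3. Arcs and circuits.**

Let $0\le i<N$. Call $P$ *$i$-open* if it has sides of level $\le i$ and sides of level $>i$. In that case its sides of level $>i$ are consecutive in its cycle. Otherwise some maximal block of them would miss the cap, and a side of highest level in that block would contradict Step 2.

So the sides of level $\le i$ at an $i$-open zero are also consecutive. We call them its *$i$-arc*. An arc is *even* or *odd* according to its number of sides.

An adjacency between a side of level $\le i$ and a side of level $>i$ is both an end of an $i$-arc and an end of an $i$-run. Thus $i$-arcs and $i$-runs alternate along closed *circuits*, and
$$\#\{i\text{-open zeros}\}=\#\{i\text{-runs}\}. \tag{5}$$
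Adjacencies alternate between the rows. So an even arc has both ends in the same row, and an odd arc has one end in each row.

Let $b_i$ be the number of circuits, and let $f_i$ be the number of zeros with $\tau\le i$. The boundary components of the ribbon graph $\Gamma_i$ are exactly the circuits and the cycles of these $f_i$ zeros; the auxiliary sides represent the turns around the ends of $J$. By Step 1, $\Gamma_i$ has $i+f_i$ edges. Filling its boundary components with discs gives a closed orientable surface of Euler characteristic $1-(i+f_i)+(b_i+f_i)$. Hence
$$b_i\equiv i+1\pmod 2. \tag{6}$$

**Step 4. For $0\le i<N$, there are exactly two odd $i$-arcs if $i$ is even, and none if $i$ is odd.**

Suppose $\tau(P)=i+1$. By Step 2, the $i$-arc of $P$ is its cycle minus its cap. By (3), this arc is nonempty and even. This settles the case $i=N-1$, which is odd.

Now let $i\le N-2$. Each cap of level $i+1$ links the right side of one letter of that level to the left side of another. By Step 1, these links arrange the letters of level $i+1$ into one path and possibly some closed chains.

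Suppose there is a closed chain. The sum of $\partial P$ over the zeros carrying its caps then involves only letters of level $\le i$. Together with the vectors $\partial P$ for $\tau(P)\le i$, this gives $f_i+1$ relations among the $i+f_i$ letters of $\Gamma_i$. These relations are independent, because no zero with $\tau=N$ is involved. So $\dim V_i\le i-1$, contrary to Lemma 1. The letters of level $i+1$ therefore form a single path.

Two letters linked by the cap of $P$ are adjacent in one row, where they lie in the same $i$-run. In the other row, their $i$-runs are joined by the $i$-arc of $P$, which is even. By (R), the path visits every $i$-run.

It follows that in each row the $i$-runs and the even arcs form a connected set. This set is either one circuit or one chain with two loose ends. The loose ends are precisely the ends of the odd arcs. So either there is no odd arc and $b_i=2$, or there are two odd arcs and $b_i=1$. Now (6) proves Step 4.

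**Step 5. Colouring the zeros.**

The number of free sides of level $\le i$ at $P$ is odd exactly when $P$ has an odd $i$-arc. (If $\tau(P)\le i$, it is even by (3).) Apply Step 4 successively to $i=0,1,\dots,N-1$. For each $0\le j\le g-1$, it shows that $l_{2j},r_{2j}$ belong to two distinct zeros, and that $l_{2j+1},r_{2j+1}$ belong to the same two zeros, one to each. Call this pair of zeros $E_j$.

Take $i=2j+1$. Each of $l_i,r_i$ lies in an $i$-arc that also contains a side of level $2j$. So each has only one higher neighbour. By (4) there are at most two $i$-runs. By (5), the two zeros of $E_j$ are then the only $i$-open zeros.

A zero of $E_{j+1}$ that occurs in an earlier pair is $(2j+1)$-open, so it belongs to $E_j$. We can therefore colour the zeros red and blue, by induction on $j$, so that each $E_j$ has one zero of each colour.

By (3), $P$ has $2k_P+2\epsilon_P$ free sides, so it lies in $k_P+\epsilon_P$ of the pairs. The pair $E_0$ consists of the endpoints of $J$. Thus $P$ lies in exactly $k_P$ of the pairs $E_1,\dots,E_{g-1}$. Counting their red members gives $\sum_{P\text{ red}}k_P=g-1$. ∎

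**Corollary 5.** *Suppose the stratum is not balanced. Let $\gamma$ be a saddle connection with $|x_\gamma|\ge1/L$ and $|y_\gamma|\le L$. Then every orbit segment missing $\gamma$ has length at most $F^{\circ(2g-2)}(DL)$.*

*Proof.* Take $J=\gamma$ and put $L_m=F^{\circ m}(DL)$. By (2), $H_1\le L_0$. If $1\le i<N$ and $H_i\le L_m$, Lemma 3 gives
$$H_{i+1}\le D\Psi(2L_m)\le L_{m+1}.$$
So $H_N\le L_{N-1}$, which suffices if $N<2g$.

If $N=2g$, then (R) fails for some $i$ by Proposition 4, and necessarily $1\le i\le N-2$. For this $i$, Lemma 3 shows that $H_i\le L_m$ implies $H_{i+2}\le L_{m+1}$. One iteration is saved, so $H_N\le L_{2g-2}$. ∎

## 4. Proof of Theorem A

Let $\ell$ be an orbit segment missing a ball of radius $r$. For $r$ small, depending only on $X$, the ball contains a transversal $J$ of type (a) with $\rho=r/2$. Put $L=4K/\rho$. We claim that
$$|\ell|\le 3F^{\circ\kappa}(DL). \tag{7}$$

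We have $|\ell|\le H_N$ and $H_1\le DL$. Lemma 2 gives (7) if $N-1\le\kappa$. Since $N-2\le 2g-2\le\kappa$, it also gives (7) if $H_2\le DL$. So we may assume that the stratum is not balanced, that $N=2g$, and that $H_2>DL$. We will find a saddle connection to which Corollary 5 applies.

*A cylinder.* By (2), the letters of level $\ge2$ have total width less than $1/L$. The widest rectangle has width $\lambda\ge\rho/K=4/L$. It therefore has level 1, and its height $h$ is at most $L$.

Since $N=2g$, Lemma 1 gives $\dim V_1=1$. The letters of level 1 thus have intersection number zero with one another, and occur in the same order in both rows. So the top of the widest rectangle is its base translated along $J$ by an amount $\beta$ with $|\beta|<1/L\le\lambda/4$.

Use coordinates $[0,\lambda]\times[0,h]$ on this rectangle. For $\lambda/4<u<3\lambda/4$, the segment from $(u,0)$ to $(u-\beta,h)$ is a closed geodesic. These geodesics lie in one maximal open cylinder $Z$, which contains a subsegment $J'\subset J$ of length $\lambda/2$. A saddle connection on the boundary of $Z$ has $|x|\le|\beta|$ and $|y|\le h$. Hence $\beta\neq0$ and $1/|\beta|\le\Psi(L)$.

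*Most of $\ell$ avoids the cylinder.* A vertical orbit crosses $Z$ in time $\operatorname{Area}(Z)/|\beta|\le\Psi(L)$. Every complete crossing meets $J'$. Indeed, in the universal cover of $Z$ the lifts of $J'$ differ by multiples of $(-\beta,h)$, and their horizontal projections cover $\mathbb R$.

Since $\ell$ misses $J$, it contains no complete crossing. After deleting a piece of length $\Psi(L)$ from each end of $\ell$, what remains, if anything, is disjoint from $Z$.

*A saddle connection.* Choose a saddle connection $\gamma$ crossing $Z$. Twisting around $Z$ changes $y_\gamma$ by $h$, so we can arrange $|y_\gamma|\le h\le L$. We have
$$|hx_\gamma+\beta y_\gamma|=\operatorname{Area}(Z)\ge h\lambda/2,$$
so $|x_\gamma|\ge\lambda/4\ge1/L$. Corollary 5 gives $|\ell|\le2\Psi(L)+F^{\circ\kappa}(DL)$, which proves (7).

Finally, $DL=8KD/r$. With $C=32K^2D$ we have $\Phi(t)\ge3F(8KDt)$ for all $t>0$. So (7) yields $T(r)\le\Phi^{\circ\kappa}(1/r)$. If $u>w(X,\theta)$, then $\Psi(t)=O(t^u)$ as $t\to\infty$, and hence $T(r)=O(r^{-u^\kappa})$. This proves Theorem A. ∎

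## 5. Origamis with ladders

From now on $X$ is an origami made of $s$ unit squares. Let $v\in\mathbb Z^2$ be primitive. The lines of direction $v$ through the vertices of the squares consist of $s$ segments with holonomy $v$. They cut $X$ into cylinders of width $1/|v|$ and circumference $c|v|$, with integers $1\le c\le s$. Call the closures of these cylinders the *$v$-strips*. Each has area at least 1.

A *ladder* is a sequence
$$X\supsetneq Y_1\supset Y_2\supset\dots\supset Y_\kappa\ne\emptyset$$
in which $Y_j$ is a union of vertical strips for odd $j$, and a union of horizontal strips for even $j$.

**Proposition 6.** *Every stratum contains an origami with a ladder.*

*Proof.* Take squares $S_0,\dots,S_\kappa$ of side 2, and glue them as follows.

* For odd $j$, glue the right side of each of $S_{j-1},S_j$ to the left side of the other. Each of these gluings may be *plain* or *twisted*. A twisted gluing matches the upper half of each side with the lower half of the other.
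* For even $j\ge2$, glue the top of each of $S_{j-1},S_j$ to the bottom of the other.
* Glue the two remaining sides of $S_0$ together, and likewise those of $S_\kappa$.

For any choice of twists, the sets $Y_j=S_j\cup\dots\cup S_\kappa$ form a ladder. It remains to choose the twists so as to obtain the given stratum.

The squares form vertical cylinders $Z_0=S_0$ and $Z_t=S_{2t-1}\cup S_{2t}$ for $1\le t\le g-1$. If $\kappa=2g-1$, there is one more, $Z_g=S_\kappa$. All cone points lie on their boundary circles.

These circles form two *strands* $O_0,O_1,\dots$, where $O_t$ is a boundary circle of $Z_t$, alternately the left and the right one. Along a strand, the outgoing side of $O_t$ is glued to the incoming side of $O_{t+1}$. For $1\le t\le g-1$, the circle $O_t$ consists of its incoming and outgoing sides. These share two *corner points*, each of angle $\pi$ in $Z_t$. The circles $O_0$ and $O_g$ have a single side and a single corner point, of angle $\pi$.

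Perform the gluings in order along a strand. By induction, both endpoints of the outgoing side of $O_t$ represent one point $P$.

* A plain gluing identifies all corner points of $O_{t+1}$ with $P$. The midpoints of the two sides form a regular point.
* A twisted gluing identifies $P$ with the midpoint of the incoming side, which adds $\pi$ to its angle and completes it. The corner points of $O_{t+1}$ are identified with the midpoint of the outgoing side, which begins a new point.

Use plain gluings next to $O_0$ and $O_g$. The twists then divide $O_1,\dots,O_{g-1}$ into consecutive blocks, whose sizes can be prescribed freely on each strand.

If $\kappa=2g-1$, a block of $k$ circles gives a point of angle $\pi+2\pi k+\pi$, that is, a zero of order $k$. The stratum is balanced, so we divide the orders into two families of sum $g-1$ and use one family on each strand.

If $\kappa=2g-2$, the same holds except for the last block of each strand. The two last outgoing sides are the vertical sides of $S_\kappa$, and they are glued together. So last blocks of sizes $k',k''$ give one point of angle $(\pi+2\pi k')+(\pi+2\pi k'')$, a zero of order $k'+k''$.

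In this case the stratum is not balanced, so there is an $i$ with
$$k_1+\dots+k_{i-1}<g-1<k_1+\dots+k_i.$$
Write $k_i=k'+k''$ with $k_1+\dots+k_{i-1}+k'=g-1$. Use the block sizes $(k_1,\dots,k_{i-1},k')$ on one strand and $(k_{i+1},\dots,k_z,k'')$ on the other. ∎

Let $\alpha=[0;a_1,a_2,\dots]$ have convergents $p_n/q_n$. Put $v_n=(p_n,q_n)$, with $v_{-1}=(1,0)$ and $v_0=(0,1)$. Then
$$v_{n+1}=a_{n+1}v_n+v_{n-1},\qquad \frac1{2q_{n+1}}<|q_n\alpha-p_n|<\frac1{q_{n+1}},\qquad w(\alpha)=\limsup_n\frac{\log q_{n+1}}{\log q_n}.$$
For even $n$, the matrix with columns $v_{n-1},v_n$ is
$$A_n=U_-^{a_1}U_+^{a_2}\cdots U_-^{a_{n-1}}U_+^{a_n},\qquad U_-=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad U_+=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

The group $\mathrm{SL}_2(\mathbb Z)$ acts on the finite set of origamis with $s$ squares. Let $G$ be the kernel of this action. It is a normal subgroup of finite index. Each of its elements is the derivative of an affine automorphism of $X$ preserving the set of vertices. Put $M=s!$.

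**Lemma 7.** *Let $X$ have a ladder. Let $\mathcal N$ be an infinite set of even integers $n$ such that $A_n\in G$ and $M$ divides $a_{n+1},\dots,a_{n+\kappa-1}$. Then*
$$\operatorname{hit}(\alpha)\ge\liminf_{n\in\mathcal N}\frac{\log q_{n+\kappa}}{\log q_n}.$$

*Proof.* Fix $n\in\mathcal N$. Apply to the ladder an automorphism with derivative $A_n$. This gives nested sets $W_1\supset\dots\supset W_\kappa$, which are alternately unions of $v_n$-strips and of $v_{n-1}$-strips.

For $j=1,\dots,\kappa-1$ in turn, modify these sets as follows. Before step $j$, the sets $W_j,W_{j+1},\dots$ are alternately unions of $v_{n+j-1}$-strips and of $v_{n+j-2}$-strips. Since $M$ divides $a_{n+j}$, a product of Dehn twists in the $v_{n+j-1}$-strips is an affine automorphism whose derivative fixes $v_{n+j-1}$ and sends $v_{n+j-2}$ to $v_{n+j}$. It fixes the vertices and preserves $W_j$. Replace $W_{j+1},\dots,W_\kappa$ by their images under it.

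At the end the sets are still nested, $W_1\ne X$ is a union of $v_n$-strips, and $W_\kappa\neq\emptyset$ is a union of $v_{n+\kappa-1}$-strips.

The boundary of $W_\kappa$ lies in $s$ segments, each of width less than $1/q_{n+\kappa}$ transverse to the flow. The points that reach these segments within time $t_n=q_{n+\kappa}/(2s)$ have total area at most $1/2$. So a set of points $p$ of area at least $1/2$ stays in $W_\kappa\subset W_1$ up to time $t_n$.

Now take a $v_n$-strip not contained in $W_1$. Its middle third has area at least $1/3$, and its distance from $W_1$ is at least $1/(6q_n)$. Thus
$$R\big(p,p',1/(6q_n)\big)\ge t_n$$
on a set of pairs of measure at least $1/6$. The pairs for which this holds for infinitely many $n\in\mathcal N$ also have measure at least $1/6$. Since $\overline w_{\rm hit}$ is almost everywhere constant, the lemma follows. ∎

## 6. Hausdorff dimension

We prove "$\le$" in (1) for every origami, and "$\ge$" for every origami with a ladder. Together with Proposition 6, this proves Theorem B. We work with $\alpha\in(0,1)$. For the upper bound, other slopes reduce to this case by applying a power of $U_+$ to the origami.

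Let $\mathsf q(L)$ be the smallest denominator $q_n$ exceeding $L$. Saddle connections have holonomy in $\mathbb Z^2$. So the best approximation property of convergents gives $\Psi(L)\le C_0\,\mathsf q(C_0L)$ for $L\ge1$, with an absolute constant $C_0$.

Apply Theorem A after rescaling the area. It gives a constant $C_1=C_1(X)\ge1$ such that, for all large $Q_0$,
$$T(1/Q_0)\le C_1Q_\kappa,\qquad\text{where } Q_{j+1}=\mathsf q(C_1Q_j). \tag{8}$$

### The upper bound

Jarník's theorem [J] gives $\dim_H\{w(\alpha)=\eta\}\le2/(1+\eta)$. So assume $\Delta<2/(1+\eta)$, and fix $\delta>\Delta$.

In (8), write $Q_{j+1}=q_{n_j+1}$. Then $q_{n_j}\le C_1Q_j$ for all $j$, and $Q_j\le q_{n_j}$ for $j\ge1$.

*A covering estimate.* Let $1\le j<\kappa$, and let $B_0\le\dots\le B_{j+1}$ be powers of 2. Take $Q_0=B_0$. We claim that the set of $\alpha$ with $B_i\le Q_i<2B_i$ for all $i\le j+1$ is covered by
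$$O(B_0B_j)\ \text{ intervals of length }\ 2/(B_jB_{j+1}). \tag{9}$$
For each value $q\le C_1B_0$ of $q_{n_0}$, there are $O(q)$ possible words $(a_1,\dots,a_{n_0})$ and $O(B_1/q)$ possible digits $a_{n_0+1}$. This gives $O(B_0B_1)$ words $(a_1,\dots,a_{n_0+1})$.

For $i\ge1$, the inequality $q_{n_i}\le C_1q_{n_{i-1}+1}$ leaves $O(1)$ ways to continue from index $n_{i-1}+1$ to index $n_i$. The next digit has $O(B_{i+1}/B_i)$ possible values. So there are $O(B_0B_j)$ possible convergents $p_{n_j}/q_{n_j}$. Since $|\alpha-p_{n_j}/q_{n_j}|\le1/(B_jB_{j+1})$, the claim follows.

*Choosing the scales.* Let $\alpha\in E(\eta,\xi)$. By (8) and the monotonicity of $T$, there is a sequence of powers of two $Q_0\to\infty$ along which $\log Q_j/\log Q_0\to y_j$ for every $j$, with $y_0=1$ and $y_\kappa\ge\xi$. Here $y_j\le y_{j+1}\le\eta y_j$, because $w(\alpha)=\eta$.

The vector $x_j=\min(y_j,\xi)$ is admissible, so $(1+x_j)/(x_j+x_{j+1})\le\Delta$ for some $j$. For the same $j$,
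$$\frac{1+y_j}{y_j+y_{j+1}}\le\Delta.$$
This is clear if $y_j\le\xi$. Otherwise $x_j=x_{j+1}=\xi$, and the left side is at most $(1+\xi)/(2\xi)\le\Delta$. Moreover $j\ne0$, because $2/(1+y_1)\ge2/(1+\eta)>\Delta$.

It follows that $1+y_j-\delta(y_j+y_{j+1})\le-2(\delta-\Delta)$. So, for arbitrarily large $B_0$, the point $\alpha$ lies in one of the covers (9) whose parameters satisfy
$$B_{j+1}\le B_0^{\eta^\kappa+1},\qquad B_0B_j\,(B_jB_{j+1})^{-\delta}\le B_0^{-(\delta-\Delta)}.$$
For each $B_0$ there are $O((\log B_0)^\kappa)$ such choices of parameters. The sum of the $\delta$-th powers of the lengths of all these intervals, over all powers of two $B_0$, is therefore finite. Hence $\dim_HE(\eta,\xi)\le\delta$, as required.

### The lower bound

Let $X$ have a ladder, and fix $0<\delta<\min\{2/(1+\eta),\Delta\}$. Let $\mathbf x^{(1)}$ be an admissible vector attaining $\Delta$, and let $\mathbf x^{(2)}=(1,\eta,\dots,\eta)$. Since $(1+\eta)/(2\eta)\ge2/(1+\eta)$, we can choose $\sigma\in(\delta,1)$ such that both vectors satisfy
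$$2\sigma-1+x_j\ge\delta(x_j+x_{j+1})\qquad(0\le j<\kappa). \tag{10}$$

We need two finite families of words in the positive integers. Write $q(u)$ for the denominator of the continued fraction of a word $u$. Recall that $q(uu')\le2q(u)q(u')$.

*Filler words.* The words of length $m$ satisfy $\sum q(u)^{-2}\ge1$ and $q(u)\ge2^{(m-1)/2}$. Since $\sigma<1$, there is a finite set $\mathcal W$ of words of one even length with $\sum_{u\in\mathcal W}(2q(u))^{-2\sigma}\ge2$. Fix a probability distribution on $\mathcal W$ that gives each $u$ positive weight at most $\frac12(2q(u))^{-2\sigma}$.

*Connecting words.* The matrices $U_\pm$ generate the finite group $\mathrm{SL}_2(\mathbb Z)/G$, and their exponents can be changed by multiples of the order of this group. So any word of even length can be extended to one with $A_n\in G$ by appending a word from a fixed finite list. We take the words of this list nonempty, of even length, and with all digits at least 2. Fix one choice for each coset.

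Now build a random $\alpha$ in stages. Let $\mu$ be its law, and let $I_m$ be the interval determined by its first $m$ digits. Stage $t=1,2,\dots$ has three parts.

1. Append independent filler words until at least $t$ have been used and $\mu(I_m)q_m^{2\sigma}\le1$. This terminates, because each filler word multiplies $\mu(I_m)q_m^{2\sigma}$ by at most $1/2$.
2. Append the connecting word, reaching an even index $n$ with $A_n\in G$.
3. Append a *block* of $\kappa$ digits, using $\mathbf x=\mathbf x^{(1)}$ for odd $t$ and $\mathbf x=\mathbf x^{(2)}$ for even $t$. For $0\le j<\kappa$, put $c_j=\lceil q_n^{x_{j+1}-x_j}\rceil$ and choose $a_{n+j+1}/M$ uniformly in $\{c_j,\dots,2c_j-1\}$.

Let $E$ be the set of all possible outcomes. Implied constants below are independent of the stage and of the outcome. The digits outside blocks are bounded. Within a block,
$$q_{n+j}\asymp q_n^{x_j},\qquad \mu(I_{n+j})\ll q_n^{1-2\sigma-x_j}\qquad(0\le j\le\kappa). \tag{11}$$

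*The set $E$ is contained in $E(\eta,\xi)$.* Let $\alpha\in E$. By (11), $w(\alpha)\le\eta$, and the even stages give equality. Lemma 7, applied to the odd stages, gives $\operatorname{hit}(\alpha)\ge\xi$.

For the reverse inequality, let $q_m\le Q_0<q_{m+1}$. Since $q_{i+2}\ge2q_i$, in (8) we have $Q_\kappa\le q_{m+m_0}$ for a constant $m_0$. For large $m$, the digits $a_{m+1},\dots,a_{m+m_0}$ meet at most one block. If they meet none, then $q_{m+m_0}\ll q_m$. If they meet the block following index $n$, then $q_n\ll q_m$ and $q_{m+m_0}\ll q_{n+\kappa}\ll q_n^\xi$. In both cases $T(1/Q_0)\ll Q_0^\xi$. So $\operatorname{hit}(\alpha)\le\xi$.

*Mass of the intervals $I_m$.* We claim that for every $m$,
$$\mu(I_m)\ll(q_mq_{m+1})^{-\delta}. \tag{12}$$
When $a_{m+1}$ is in a block, this follows from (10) and (11). At the last index $m$ of a block,
$$\mu(I_m)\ll\mu(I_{m-1})\frac{q_{m-1}}{q_m}\ll(q_{m-1}q_m)^{-\delta}\Big(\frac{q_{m-1}}{q_m}\Big)^\delta=q_m^{-2\delta}.$$
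Appending a filler word does not increase $\mu(I_m)q_m^{2\delta}$. Filler and connecting words come from finite lists, so (12) holds at all remaining indices.

*Mass of arbitrary intervals.* By (12), $\mu$ has no atoms. Let $U$ be an interval containing at least two points of $E$. Let $I_m$ be the smallest continued fraction interval containing $U\cap E$, and suppose that $a_{m+1}$ takes $\nu\ge2$ values on $U\cap E$.

Given the first $m$ digits, all possible values of $a_{m+1}$ are comparable, and each has conditional probability $\ll1/a_{m+1}$. In particular $\nu\ll a_{m+1}$, and (12) gives
$$\mu(U)\ll\mu(I_m)\frac{\nu}{a_{m+1}}\ll(q_mq_{m+1})^{-\delta}\Big(\frac\nu{a_{m+1}}\Big)^\delta\ll\Big(\frac{\nu}{q_{m+1}^2}\Big)^\delta.$$

In $E$, a digit 1 is always followed by a bounded digit. So all tails $[0;a_{m+2},a_{m+3},\dots]$ are bounded away from 1. Hence two points $\alpha,\alpha'\in U\cap E$ have complete quotients $\zeta=[a_{m+1};a_{m+2},\dots]$ and $\zeta'$ with $|\zeta-\zeta'|\gg\nu$. Therefore
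$$|U|\ge|\alpha-\alpha'|=\frac{|\zeta-\zeta'|}{(q_m\zeta+q_{m-1})(q_m\zeta'+q_{m-1})}\gg\frac\nu{q_{m+1}^2}.$$
Thus $\mu(U)\ll|U|^\delta$. The mass distribution principle [F, Chapter 4] gives $\dim_HE\ge\delta$. This proves (1) for every origami with a ladder, and hence Theorem B. ∎

### Proof of Theorem C

A matrix in $\mathrm{GL}_2^+(\mathbb Q)$ acts on slopes by a rational Möbius map, which preserves $w$ and Hausdorff dimension. The associated affine map of surfaces is bi-Lipschitz and conjugates the flows up to a constant time change, so it preserves $\operatorname{hit}$. We may therefore replace $X$ by any origami in its $\mathrm{GL}_2^+(\mathbb Q)$-orbit.

First make the periods generate $\mathbb Z^2$. By [KMM, Lemma 6.5], the $\mathrm{SL}_2(\mathbb Z)$-orbit then contains an origami with a vertical cylinder whose closure $Y_1$ is not the whole surface, and whose two boundary components share a saddle connection.

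The parallelogram in this cylinder spanned by the two copies of the saddle connection closes up to a cylinder in a nonvertical rational direction. Let $Y_2\subset Y_1$ be its closure. Apply a rational matrix that keeps the vertical direction, makes this second cylinder horizontal, and makes all periods integral. Then $Y_1\supset Y_2$ is a ladder, so (1) holds with $\kappa=2$.

An admissible vector is now $(1,x,\xi)$ with $\xi/\eta\le x\le\eta$. The two ratios defining $\Delta$ are $2/(1+x)$ and $(1+x)/(x+\xi)$. The first is at least $2/(1+\eta)$, and the second increases with $x$. So the value in (1) is attained at $x=\eta$, which gives the stated formula. ∎
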